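\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=28mm,bottom=28mm,left=28mm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,array,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\setlist[enumerate]{itemsep=3pt,topsep=3pt}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

\title{The minimal dimension of epimorphic subgroups of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed subgroup $H$ of a linear algebraic group $G$ is epimorphic if morphisms out of $G$ are determined by their restrictions to $H$. We prove that in a simple algebraic group of rank at least two, over an algebraically closed field of any positive characteristic, the minimal dimension of an epimorphic subgroup is exactly three. We also show that every semisimple group over such a field has an epimorphic subgroup of dimension at most four, and that this bound is sharp.
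\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a linear algebraic group over an algebraically closed field. A closed subgroup $H\leq G$ is called \emph{epimorphic} if any two morphisms of algebraic groups $G\to G'$ that agree on $H$ are equal. For connected $G$, an equivalent condition is that $H$ and $G$ have the same fixed vectors in every rational $G$-module. Parabolic subgroups are the basic examples.

We are concerned with how small such a subgroup can be when $G$ is simple. In rank one the answer is a Borel subgroup, of dimension two. For complex groups of higher rank, Bien and Borel \cite{BB1} showed that the minimal dimension is three. In characteristic $p>0$, Simion and Testerman \cite{SimTe} obtained the same answer in rank two, and stated the expectation that two-dimensional epimorphic subgroups do not exist in higher rank either. Testerman and Thomas \cite{TT} then proved that dimension at most five can always be achieved. They reach dimension three when $p$ is at least the Coxeter number, and in every characteristic for several types, among them $C_l$, $D_{2l}$, $F_4$, $E_7$ and $E_8$. Their general bound is four in types $A_l$, $B_l$ and $E_6$, and five in type $D_{2l+1}$. Our main result determines the minimal dimension for all types and all primes.

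\begin{theorem}\label{mainthm}
Let $G$ be a simple algebraic group of rank at least two over an algebraically closed field of characteristic $p>0$. Then the minimal dimension of an epimorphic subgroup of $G$ is three.
\end{theorem}

The construction is the same for all types and uses no information about maximal subgroups. The lower bound comes from a description of all two-dimensional subgroups. Recall that a subgroup is \emph{observable} if it is the stabiliser of a vector in a rational $G$-module. In characteristic zero the lower bound follows from the Jacobson--Morozov theorem, and the next result is a substitute which holds in every characteristic. It confirms the expectation of Simion and Testerman.

\begin{theorem}\label{mainthm2}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p\geq 0$, and let $H$ be a closed connected subgroup of dimension at most two. Then either $H$ is observable, or $H$ is a Borel subgroup of a subgroup of $G$ of type $A_1$. In particular, if $G$ is semisimple of rank at least two, then every epimorphic subgroup of $G$ has dimension at least three.
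\end{theorem}

Theorem \ref{mainthm} does not extend to all semisimple groups. However, one further dimension is always enough, regardless of the number and the types of the simple factors.

\begin{theorem}\label{mainthm3}
Let $G$ be a semisimple algebraic group over an algebraically closed field of characteristic $p>0$. Then $G$ has a solvable epimorphic subgroup of dimension at most four. For every $p>0$, the group $\SL_2^3\times\SL_3^2$ has no epimorphic subgroup of dimension less than four.
\end{theorem}

The general theory of epimorphic subgroups is due to Bien and Borel \cite{BB1,BB2}; see Brion \cite{Brion} for group schemes. Observable subgroups were introduced in \cite{BHM} and described by Sukhanov \cite{Suk}. His description leads to the method of proving that a subgroup is epimorphic by treating its reductive and its parabolic overgroups separately (compare \cite{Pet}), and we follow this pattern. Two other ideas come from earlier work. Sets of roots obtained from a base by changing signs appear in Panyushev's study of wide subalgebras \cite{Pan}. One-dimensional unipotent groups, embedded with distinct Frobenius twists in a product of commuting root subgroups, are used throughout \cite{TT}.

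The subgroups of \cite{TT} are built around a Borel subgroup of a subgroup of type $A_1$, and by \cite{BBK} this makes $G/H$ generically rationally connected. Our construction does not start from a subgroup of type $A_1$, and we make no claim about rational connectedness.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

All groups are linear algebraic groups over an algebraically closed field $k$ of characteristic $p\geq 0$. Subgroups are closed, and modules are rational and finite-dimensional. We regard $k$ and $k^*$ as the additive and multiplicative groups, and $\N=\{1,2,\ldots\}$.

For $G$ semisimple we fix a maximal torus $T$, with cocharacter group $Y(T)$ and root system $\Phi$, and a base $\alpha_1,\ldots,\alpha_l$ of $\Phi$. Irreducible root systems are numbered as in \cite{Bou}. We refer to $1,\ldots,l$ as the \emph{nodes} of the Dynkin diagram. For $\gamma\in\Phi$, the coroot is $\gamma^\vee$ and the root subgroup is $U_\gamma=\{x_\gamma(t)\mid t\in k\}$.

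We fix a positive definite integral form $(\ ,\ )$ on $Y(T)$ which is invariant under the Weyl group. It defines a conjugation-invariant length $\|\mu\|$ on all cocharacters $\mu$ of $G$. The parabolic subgroup $P(\mu)$ consists of those $g\in G$ for which $\lim_{c\to 0}\mu(c)g\mu(c)^{-1}$ exists.

\subsection{Results from the literature}

\begin{thm}[{\cite[Th\'eor\`eme 1]{BB1}}]\label{thm:BB}
For a subgroup $H$ of a connected group $G$, the following are equivalent: $H$ is epimorphic; $k[G/H]=k$; and $V^H=V^G$ for every $G$-module $V$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{Rich}}]\label{thm:Rich}
For a subgroup $M$ of a reductive group $G$, the variety $G/M$ is affine if and only if $M^\circ$ is reductive.
\end{thm}

We will use the following consequences. Part (i) is in \cite[Section 2]{BB1} and \cite[Proposition~6]{SimTe}, and part (ii) is immediate from the two theorems.

\begin{lem}\label{lem:basic}
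Let $H$ be an epimorphic subgroup of a connected reductive group $G$.
\begin{enumerate}
\item $H^\circ$ is epimorphic in $G$, and $\phi(H)$ is epimorphic in $\phi(G)$ for every morphism $\phi$.
\item No proper observable subgroup and no proper reductive subgroup of $G$ contains $H$.
\end{enumerate}
\end{lem}

We also need Kempf's theorem on optimal cocharacters. Let $G$ be semisimple and let $v$ be a vector in a $G$-module $V$ whose orbit is not closed. Put $Z=\overline{Gv}\setminus Gv$. If $\mu$ is a cocharacter such that $c\mapsto\mu(c)v$ extends to a morphism $k\to V$, let $o(\mu)$ be the multiplicity of the point $0$ in the scheme-theoretic preimage of $Z$.

\begin{thm}[{\cite[Theorem 3.4 and Corollary 3.5]{Kempf}}]\label{thm:Kempf}
The function $o(\mu)/\|\mu\|$ attains a positive maximum on the set of nontrivial cocharacters for which it is defined. All cocharacters $\mu$ attaining the maximum have the same parabolic subgroup $P=P(\mu)$, and every maximal torus of $P$ has such a cocharacter. The stabiliser $G_v$ is contained in $P$.
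\end{thm}

\subsection{General strategy}\label{sec:strategy}

Let $G$ be semisimple. Since the Dynkin diagram has no cycles, we can choose signs $\epsilon_i\in\{1,-1\}$ so that adjacent nodes have opposite signs. Set
\[
\beta_i=\epsilon_i\alpha_i,\qquad m_{ij}=\langle\beta_i,\beta_j^\vee\rangle=|\langle\alpha_i,\alpha_j^\vee\rangle|,\qquad C=(m_{ij}).
\]
The matrix $C$ is conjugate to the Cartan matrix by $\diag(\epsilon_1,\ldots,\epsilon_l)$. Hence it is invertible, and the diagonal entries of $C^{-1}$ are positive.

For $i\neq j$ and $r,s\in\N$, the vector $r\beta_i+s\beta_j$ is not a root, because it has either coefficients of both signs or disconnected support. So the groups $U_{\beta_i}$ commute, in every characteristic. The $\beta_i$ are linearly independent and therefore lie in a common system of positive roots. Thus
\[
A=U_{\beta_1}\cdots U_{\beta_l}
\]
is a closed subgroup isomorphic to $k^l$ and normalised by $T$. Let $\pi_i:A\to k$ be the homomorphism sending $x_{\beta_1}(t_1)\cdots x_{\beta_l}(t_l)$ to $t_i$. Given a subgroup $U\leq A$, we say that distinct nodes $i,j$ are \emph{linked} if the image of $U$ under $(\pi_i,\pi_j)$ is one-dimensional.

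For $b=(b_1,\ldots,b_l)\in\Q^l$, regarded as a column vector, put
\[
a=(a_1,\ldots,a_l)=C^{-1}b,\qquad \lambda_b=\sum_{j=1}^l a_j\beta_j^\vee\in Y(T)\otimes\Q .
\]
Then $\langle\beta_i,\lambda_b\rangle=b_i$ for all $i$. We call $b$ \emph{admissible} if all $a_j$ are positive and $\langle\gamma,\lambda_b\rangle\neq 0$ for all $\gamma\in\Phi$. In this case all $b_i$ are positive. The positive multiples of $\lambda_b$ that lie in $Y(T)$ have a common image $S_b$, which is a one-dimensional torus with $C_G(S_b)=T$.

All of our epimorphic subgroups come from the next proposition.

\begin{prop}\label{prop:tool}
Let $b$ be admissible and let $U\leq A$ be a connected subgroup normalised by $S_b$. Suppose that
\begin{enumerate}
\item $\pi_i(U)\neq 0$ for every node $i$;
\item every component of the Dynkin diagram contains a node which is not linked to any other node of the diagram;
\item if two linked nodes $i,j$ have a common neighbour, then $b_i>3b_j$ or $b_j>3b_i$.
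\end{enumerate}
Then $H=S_bU$ is epimorphic in $G$.
\end{prop}

We divide the proof into two lemmas, in which we keep these hypotheses. Write $S=S_b$ and fix a positive multiple $\lambda\in Y(T)$ of $\lambda_b$.

\begin{lem}\label{lem:closed}
If $V$ is a $G$-module and $v\in V^H$, then the orbit $Gv$ is closed.
\end{lem}

\begin{proof}
Suppose not, and let $P\geq G_v\geq H$ be as in Theorem \ref{thm:Kempf}. A maximal torus of $P$ containing $S$ lies in $C_G(S)=T$, and so equals $T$. We may therefore choose $\mu\in Y(T)$ which maximises $o(\mu)/\|\mu\|$, and then $P=P(\mu)$.

For $x\in U$ we have $\pi_i(\mu(c)x\mu(c)^{-1})=c^{\langle\beta_i,\mu\rangle}\pi_i(x)$. Since $U\leq P(\mu)$ and $A$ is closed, hypothesis (i) gives $\langle\beta_i,\mu\rangle\geq 0$ for all $i$. At least one of these inequalities is strict, as $\mu\neq0$. Now $(\beta_i^\vee,\mu)$ is a positive multiple of $\langle\beta_i,\mu\rangle$, and all $a_i$ are positive. Hence $(\lambda,\mu)>0$.

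For $n\in\N$ let $\mu_n=n\mu-\lambda$. Since $S$ fixes $v$, we have $\mu_n(c)v=\mu(c^n)v$, and so $o(\mu_n)=n\,o(\mu)$. On the other hand, for large $n$,
\[
0<\|\mu_n\|^2=n^2\|\mu\|^2-2n(\lambda,\mu)+\|\lambda\|^2<n^2\|\mu\|^2 .
\]
This contradicts the choice of $\mu$.
\end{proof}

\begin{lem}\label{lem:reductive}
If $M$ is a connected reductive subgroup of $G$ containing $H$, then $M=G$.
\end{lem}

\begin{proof}
Let $T_M$ be a maximal torus of $M$ containing $S$. Then $T_M\leq T$ and $C_G(T_M)=T$. Let $X$ be the subgroup generated by the $T_M$-conjugates of $U$. It is a closed connected subgroup of $A\cap M$, and $T_MX$ lies in a Borel subgroup of $M$. By \cite[Proposition 28.1]{Hum}, $X$ is a product of root subgroups $X_1,\ldots,X_r$ of $M$ with respect to $T_M$. The corresponding roots $\gamma_1,\ldots,\gamma_r$ are distinct positive roots of $M$, so no two are proportional.

If $\pi_i$ is nontrivial on $X_s\cong k$, then it is a nonconstant polynomial $f$ satisfying $f(\gamma_s(y)t)=\beta_i(y)f(t)$ for all $y\in T_M$ and $t\in k$. So the restriction of $\beta_i$ to $T_M$ is a positive multiple of $\gamma_s$. Together with (i), this shows that for each node $i$ there is exactly one index $s=s(i)$ with $\pi_i(X_s)\neq0$.

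Suppose that $s(i)=s(j)$ with $i\neq j$. The image of $U$ under $(\pi_i,\pi_j)$ is contained in that of $X_{s(i)}$. Moreover $\beta_i$ and $\beta_j$ are proportional on $T_M$, and pairing with $\lambda\in Y(T_M)$ determines the ratio. Thus
\begin{equation}\label{eq:linked}
i\text{ and }j\text{ are linked, and }\ b_j\langle\beta_i,\nu\rangle=b_i\langle\beta_j,\nu\rangle\ \text{ for all }\nu\in Y(T_M).
\end{equation}

Let $I$ be the set of nodes $h$ such that $s(j)\neq s(h)$ for all $j\neq h$. By (ii) and \eqref{eq:linked}, the set $I$ meets every component of the Dynkin diagram.

Let $h\in I$. Every $\pi_j$ with $j\neq h$ vanishes on $X_{s(h)}$, so $X_{s(h)}=U_{\beta_h}$. The opposite root subgroup of $M$ is conjugate to $X_{s(h)}$ by an element of $N_M(T_M)$. This element normalises $C_G(T_M)=T$, so the opposite root subgroup is $U_\gamma$ for some $\gamma\in\Phi$. As $\langle U_{\beta_h},U_\gamma\rangle$ is not unipotent, we must have $\gamma=-\beta_h$. Hence $M$ contains $U_{\alpha_h}$ and $U_{-\alpha_h}$. In particular, $\beta_h^\vee$ is a cocharacter of $(M\cap T)^\circ=T_M$.

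Now let $i$ be adjacent to $h\in I$, and suppose that $i\notin I$. Choose $j\neq i$ with $s(j)=s(i)$. Then $j\notin I$, so $j\neq h$. Taking $\nu=\beta_h^\vee$ in \eqref{eq:linked} gives $b_jm_{ih}=b_im_{jh}$. Therefore $m_{jh}\neq0$, and $h$ is a common neighbour of $i$ and $j$. Since $m_{ih},m_{jh}\in\{1,2,3\}$, this contradicts (iii).

It follows that $I$ contains every node. So $M$ contains $U_{\pm\alpha_h}$ for all $h$, and $M=G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tool}]
Let $V$ be a $G$-module and $v\in V^H$. By Lemma \ref{lem:closed}, the orbit $Gv$ is affine. The map $G/G_v\to Gv$ is a bijective equivariant morphism of homogeneous spaces and hence is finite, so $G/G_v$ is also affine. By Theorem \ref{thm:Rich}, the group $G_v^\circ$ is reductive. It contains the connected group $H$, so it equals $G$ by Lemma \ref{lem:reductive}. Thus $V^H=V^G$, and Theorem \ref{thm:BB} applies.
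\end{proof}

\section{Proof of Theorem \ref{mainthm2}}\label{sec:lower}

In this section $G$ is connected reductive and $p\geq0$. For $H\leq G$, let $\Lambda(H)$ be the set of characters of $H$ afforded by $H$-stable lines in $G$-modules. Taking tensor products shows that $\Lambda(H)$ is closed under addition. The following lemma is contained in \cite{BHM}; we include the short proof.

\begin{lem}\label{lem:obs}
Suppose that for every $\chi\in\Lambda(H)$ there exists $n\in\N$ with $-n\chi\in\Lambda(H)$. Then $H$ is observable. In particular, connected nilpotent subgroups are observable.
\end{lem}

\begin{proof}
By Chevalley's theorem \cite[Theorem 11.2]{Hum}, $H$ is the stabiliser of a line $kv$ in some $G$-module. Let $\chi$ be the character it affords, and let $kv'$ afford $-n\chi$. An element fixing $v^{\otimes n}\otimes v'$ stabilises $kv$, so $H$ is the stabiliser of this tensor.

If $H$ is connected and nilpotent, then $H=S\times U$ with $S$ a torus and $U$ unipotent. Suppose that $\chi$ is afforded by a line in $V$. The $S$-weight space of $V^*$ of weight $-\chi$ is nonzero and $U$-stable, so it contains a nonzero $U$-fixed vector. Hence $-\chi\in\Lambda(H)$.
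\end{proof}

Let $B_0$ be the upper triangular subgroup of $\SL_2$, and write
\[
h(c)=\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix},\qquad e(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\]
For $m\in\Z$, let $k_m$ be the one-dimensional $B_0$-module on which $h(c)$ acts as $c^m$. A $B_0$-module $N$ defines an $\SL_2$-equivariant vector bundle $\mathcal L(N)=\SL_2\times^{B_0}N$ on $\SL_2/B_0=\mathbb P^1$, whose fibre at the base point is $N$ (see \cite[I.5]{Jan}). The functor $\mathcal L$ is exact and respects tensor products, and $\mathcal L(k_m)\cong\mathcal O(-m)$. Thus the degree of $\mathcal L(N)$ is minus the sum of the weights of $N$, counted with multiplicity. We will use Grothendieck's theorem that every vector bundle on $\mathbb P^1$ is a direct sum of line bundles; see \cite{HM} for a proof over any field.

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Suppose that $H$ is not observable. It is solvable because $\dim H\leq2$, and it is not nilpotent by Lemma \ref{lem:obs}. Hence $H=SU$, and there are isomorphisms $s:k^*\to S$ and $x:k\to U$ and an integer $d\in\N$ such that
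\[
s(c)x(t)s(c)^{-1}=x(c^dt).
\]
We use $s$ to identify the character group of $H$ with $\Z$.

Embed $G$ as a closed subgroup of some $\SL(V)$, and let $V=\bigoplus_nV_n$ be the weight decomposition for $S$. The coefficient of $t^j$ in the polynomial $x(t)\in\mathrm{End}(V)[t]$ maps $V_n$ into $V_{n+jd}$. In particular, $U$ acts trivially on the weight space of the largest weight, and that weight is positive. So $\Lambda(H)$ contains a positive integer. If it also contained a negative integer, then $H$ would be observable by Lemma \ref{lem:obs}. Therefore $\Lambda(H)\subseteq\Z_{\geq0}$.

For an $H$-submodule $W$ of $V$, let $\sigma(W)$ be the sum of the weights of $S$ on $W$, with multiplicity. The top exterior power of $W$ is an $H$-stable line in an exterior power of $V$, so
\begin{equation}\label{eq:sigma}
\sigma(W)\geq0 .
\end{equation}
The space $V$ is the direct sum of the $H$-submodules $V^{(r)}=\bigoplus_{j\in\Z}V_{r+jd}$, for $0\leq r<d$. Since $\sigma(V)=0$, it follows from \eqref{eq:sigma} that $\sigma(V^{(r)})=0$ for each $r$.

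Fix $r$ such that $W=V^{(r)}$ is nonzero. We make $W$ into a $B_0$-module by letting $e(t)$ act as $x(t)$, and $h(c)$ act on $V_n$ as $c^{2(n-r)/d}$. The $B_0$-submodules of $W$ are then exactly its $H$-submodules. Write $\mathcal L(W)\cong\bigoplus_i\mathcal O(m_i)$, let $m$ be the largest of the $m_i$, and set
\[
\mathcal E=\mathcal L(W\otimes k_m)\cong\bigoplus_i\mathcal O(m_i-m),\qquad \delta=m-\frac{2r}{d}.
\]
The weight of $B_0$ on $V_n\otimes k_m$ is $2n/d+\delta$.

The space $E=H^0(\mathbb P^1,\mathcal E)$ is a nonzero $\SL_2$-module. All summands of $\mathcal E$ have degree at most zero, so a nonzero section vanishes nowhere. Evaluation at the base point is therefore an injective map of $B_0$-modules $E\to W\otimes k_m$. Its image is $W'\otimes k_m$ for a nonzero $H$-submodule $W'$ of $W$. The weights of an $\SL_2$-module sum to zero, so
\[
\frac2d\,\sigma(W')+\delta\dim W'=0 .
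\]
By \eqref{eq:sigma} we have $\delta\leq0$. Since $\sigma(W)=0$, we now obtain
\[
0\geq\sum_i(m_i-m)=\deg\mathcal E=-\delta\dim W\geq0 .
\]
Hence $\delta=0$ and $\mathcal E$ is trivial, so the evaluation map is an isomorphism. This gives an action of $\SL_2$ on $W$ in which $e(t)$ acts as $x(t)$ and $h(c)$ acts on $V_n$ as $c^{2n/d}$.

Taking the direct sum over $r$, we obtain a morphism $\phi:\SL_2\to\GL(V)$ with $\phi(e(t))=x(t)$ and $\phi(h(c^d))=s(c^2)$. Thus $H=\phi(B_0)$ is a Borel subgroup of the group $J=\phi(\SL_2)$, which has type $A_1$. The variety $J/H$ is complete and connected, while $\GL(V)/G$ is affine by Theorem \ref{thm:Rich}. So the natural map $J/H\to\GL(V)/G$ is constant, which means that $J\leq G$. This proves the first assertion.

Finally, let $G$ be semisimple of rank at least two and let $K\leq G$ have dimension at most two. By the first assertion, $K^\circ$ is a proper observable subgroup or lies in a proper reductive subgroup. By Lemma \ref{lem:basic}, $K$ is not epimorphic.
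\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:simple}

Here $G$ is simple of rank $l\geq2$ and $p>0$. In view of Theorem \ref{mainthm2}, it remains to construct an epimorphic subgroup of dimension three. We use the notation of Section \ref{sec:strategy}.

\begin{lem}\label{lem:weights}
There is an admissible vector $b$ such that $b_1,\ldots,b_{l-1}\in\{p^n\mid n\in\N\}$, and such that $b_i>3b_j$ or $b_j>3b_i$ whenever $1\leq i<j\leq l-1$.
\end{lem}

\begin{proof}
List the nodes as $j_1,\ldots,j_l$, and list the nodes other than $l$ as $i_2,\ldots,i_l$, as follows.
\[
\begin{array}{|c|c|c|}
\hline
\Phi & j_1,\ldots,j_l & i_2,\ldots,i_l\\
\hline
A_l,\ B_l,\ C_l,\ F_4,\ G_2 & 1,2,\ldots,l & 1,2,\ldots,l-1\\
D_l & 1,2,\ldots,l & 1,\ldots,l-3,\ l-1,\ l-2\\
E_6,\ E_7,\ E_8 & 1,3,4,2,5,\ldots,l & 1,3,2,4,\ldots,l-1\\
\hline
\end{array}
\]
From the Dynkin diagram we see that, for $2\leq r\leq l$, row $i_r$ of $C$ has a positive entry in column $j_r$ and zero entries in columns $j_{r+1},\ldots,j_l$. So in the equation $b=Ca$, the entry $b_{i_r}$ is a positive multiple of $a_{j_r}$ plus a linear combination of $a_{j_1},\ldots,a_{j_{r-1}}$.

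Put $a_{j_1}=1$. For $r=2,\ldots,l$ in turn, choose a power $b_{i_r}$ of $p$ and solve this equation for $a_{j_r}\in\Q$. By taking the power large enough we ensure that
\[
a_{j_r}>3(a_{j_1}+\cdots+a_{j_{r-1}})\qquad\text{and}\qquad b_{i_r}>3b_{i_s}\quad(2\leq s<r).
\]
This defines a vector $a$ with positive entries, and $b=Ca$ has the chosen values $b_1,\ldots,b_{l-1}$.

Let $\gamma\in\Phi$. In the sum $\langle\gamma,\lambda_b\rangle=\sum_r\langle\gamma,\beta_{j_r}^\vee\rangle a_{j_r}$, the coefficients are integers of absolute value at most three, not all zero. The last nonzero term is larger in absolute value than the sum of the earlier ones, so $\langle\gamma,\lambda_b\rangle\neq0$. Thus $b$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $b$ as in Lemma \ref{lem:weights} and define
\[
y(t,t')=x_{\beta_1}(t^{b_1})\cdots x_{\beta_{l-1}}(t^{b_{l-1}})\,x_{\beta_l}(t')\qquad(t,t'\in k).
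\]
The exponents are powers of $p$ and $A$ is abelian, so $y$ is an injective homomorphism $k^2\to A$. Its image $U$ is a connected two-dimensional subgroup. If $n\in\N$ is such that $\lambda=n\lambda_b\in Y(T)$, then
\[
\lambda(c)\,y(t,t')\,\lambda(c)^{-1}=y(c^nt,c^{nb_l}t'),
\]
so $S_b$ normalises $U$.

Hypothesis (i) of Proposition \ref{prop:tool} is clear. The node $l$ is linked to no other node, which gives (ii), and then (iii) follows from Lemma \ref{lem:weights}. Therefore $S_bU$ is a three-dimensional epimorphic subgroup of $G$.
\end{proof}

\begin{rem}
The subgroup $S_bU$ is defined over $\mathbb F_p$ for the standard split structure on $G$. Being epimorphic is unaffected by extension of the ground field \cite[Corollary 3]{Brion}. So a split simple group of rank at least two over any field of positive characteristic has a three-dimensional epimorphic subgroup.
\end{rem}

\section{Proof of Theorem \ref{mainthm3}}\label{sec:semisimple}

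Throughout this section $p>0$. In Section \ref{sec:simple} the entries of $b$ fall into at most two classes modulo multiplication by powers of $p$, and the ratio of these classes depends on $\Phi$. To treat several simple factors at once we need a single ratio that works for all of them. Let $z$ be a parameter and put
\[
u=(1+z)^2=1+2z+z^2,\qquad w=\tfrac12(2+z)^2=2+2z+\tfrac12z^2 .
\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}
\hline
$\Phi$ & $b$\\
\hline
$A_1$ & $(u)$\\
$A_2$, $B_2$ & $(w,u)$\\
$A_l$, $B_l$ $(l\geq3)$ & $b_1=u$, \ $b_2=w$, \ $b_i=z^{i-3}u$ for $3\leq i\leq l$\\
$C_3$ & $(zu,u,w)$\\
$C_l$ $(l\geq4)$ & $b_1=u$, \ $b_2=w$, \ $b_i=z^{i-3}u$ for $3\leq i<l$, \ $b_l=z^{l-3}w$\\
$D_l$ $(l\geq4)$ & $b_1=u$, \ $b_2=w$, \ $b_i=z^{i-3}u$ for $3\leq i<l$, \ $b_l=z^{l-4}u$\\
$G_2$ & $(u,w)$\\
$F_4$ & $(u,w,u,zw)$\\
$E_6$ & $(zw,u,u,w,u,zw)$\\
$E_7$ & $(zw,u,u,w,u,zw,z^2u)$\\
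$E_8$ & $(u,zu,w,u,zw,u,w,u)$\\
\hline
\end{tabular}
\medskip
\caption{Admissible vectors for small $z$.}\label{tab:b}
\end{table}

\begin{lem}\label{lem:table}
For each irreducible root system $\Phi$, the vector $b$ in Table \ref{tab:b} is admissible for all sufficiently small rational $z>0$.
\end{lem}

We prove this in Sections \ref{sec:regular}--\ref{sec:exceptional}, treating $z$ as an indeterminate.

\subsection{Reduction to positivity}\label{sec:regular}

Let $\gamma=\sum n_i\alpha_i$ be a positive root. Collecting the entries of the form $z^nu$ and those of the form $z^nw$, we write
\[
\langle\gamma,\lambda_b\rangle=\sum_i\epsilon_in_ib_i=Pu+Qw,\qquad P,Q\in\Z[z].
\]
In each row of Table \ref{tab:b}, nodes with equal entries are at even distance in the Dynkin diagram, and so have the same sign $\epsilon_i$. Hence no cancellation occurs in forming $P$ and $Q$, and they are not both zero. The table also shows that $Q$ has at most two terms. If $Pu+Qw=0$, then $(1+z)^2$ divides $Q$. A nonzero polynomial over $\Q$ with at most two terms has no repeated nonzero root, so $Q=0$ and then $P=0$, a contradiction. Thus $\langle\gamma,\lambda_b\rangle$ is a nonzero polynomial, and it does not vanish for small $z>0$.

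The \emph{order} of a nonzero polynomial is the degree of its lowest term, and we call the polynomial \emph{positive} if that term has positive coefficient. It remains to show that every entry of $a=C^{-1}b\in\Q[z]^l$ is positive. In some cases we use the following observation, which holds because the $(l,l)$ entry of $C^{-1}$ is positive.

\begin{itemize}
\item[$(*)$] Suppose that $b-Ca'=(0,\ldots,0,f)$ with $f$ positive of order $n$. If $a'_1,\ldots,a'_{l-1}$ are positive of order less than $n$, and $a'_l$ is positive or zero, then all entries of $a$ are positive.
\end{itemize}

\subsection{$\Phi$ of classical type or of type $G_2$}

In type $A_1$ we have $a_1=u/2$. In types $A_2$, $B_2$ and $G_2$, let $m=1,2,3$ respectively. The two entries of $a$ are $(2w-mu)/(4-m)$ and $(2u-w)/(4-m)$. The first has constant term $1$, and $2u-w=2z+\frac32z^2$, so both are positive. In types $B_3$ and $C_3$ we have, respectively,
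\[
a=(2u-w,\ 2w-3u,\ 2u-w),\qquad
a=\left(\tfrac54z^2+z^3,\ z-\tfrac12z^2-z^3,\ 1+\tfrac34z^2+z^3\right),
\]
and these entries are positive.

Now put $y_1=z+\frac12z^2$ and $y_i=z^{i-2}$ for $i\geq2$. Then
\[
2y_1+y_2=u,\qquad y_1+2y_2+y_3=w,\qquad y_{i-1}+2y_i+y_{i+1}=z^{i-3}u\quad(i\geq3).
\]
Recall that $m_{l-1,l}=2$ in type $B_l$ and $m_{l,l-1}=2$ in type $C_l$. These identities show that $(*)$ applies with the following data.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
\hline
\Phi & a' & f\\
\hline
A_l\ (l\geq3) & (y_1,\ldots,y_l) & z^{l-1}\\
B_l\ (l\geq4) & (y_1,\ldots,y_{l-1},\tfrac12y_l) & z^{l-2}+z^{l-1}\\
C_l\ (l\geq4) & (y_1,\ldots,y_l) & \tfrac12z^{l-1}\\
\hline
\end{array}
\]
Finally, if $l\geq4$ and $(a_1,\ldots,a_{l-1})$ is the solution for $B_{l-1}$, then $(a_1,\ldots,a_{l-1},a_{l-1})$ is the solution for $D_l$.

\subsection{$\Phi$ of type $F_4$, $E_6$, $E_7$ or $E_8$}\label{sec:exceptional}

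In type $F_4$ the equations are
\[
2a_1+a_2=u,\qquad a_1+2a_2+2a_3=w,\qquad a_2+2a_3+a_4=u,\qquad a_3+2a_4=zw.
\]
Their solution is
\[
(v_1,v_2,v_3,v_4)=\left(2z+\tfrac12z^2-z^3,\ \ 1-2z+2z^3,\ \ 2z-\tfrac32z^3,\ \ z^2+z^3\right),
\]
whose entries are positive. In type $E_6$ the solution is $(v_4,v_1,v_3,v_2,v_3,v_4)$. In type $E_7$ we apply $(*)$ with $a'=(v_4,v_1,v_3,v_2,v_3,v_4,0)$ and $f=z^2u-v_4=z^3+z^4$.

In type $E_8$, substitution shows that
\[
a'=\left(z-\tfrac{19}2z^2,\ 16z^2,\ 1+20z^2,\ z-30z^2,\ 25z^2,\ z-18z^2,\ 1+12z^2,\ z-\tfrac{11}2z^2\right)
\]
satisfies $Ca'\equiv b\pmod{z^3}$. Hence $a\equiv a'\pmod{z^3}$, and all entries of $a$ are positive. This completes the proof of Lemma \ref{lem:table}. \qed

\subsection{The upper bound}

Let $G$ be a nontrivial semisimple group. Choose a power $q>3$ of $p$ so large that Lemma \ref{lem:table} holds with $z=1/q$ for every component of $\Phi$. Concatenating the vectors of Table \ref{tab:b} gives an admissible vector $b$ for $G$.

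Partition the nodes into sets $I_u$ and $I_w$, according to whether the entry in the table is written as $b_i=z^{n_i}u$ or as $b_i=z^{n_i}w$. Let $N$ be the largest of the $n_i$, and put $q_i=q^{N-n_i}$. Choose pairwise distinct scalars $\xi_i\in k$ for $i\in I_u$, and let $U$ be the image of the homomorphism $k^3\to A$ given by
\[
y(t_1,t_2,t_3)=\prod_{i\in I_u}x_{\beta_i}\big((t_1+\xi_it_2)^{q_i}\big)\prod_{i\in I_w}x_{\beta_i}\big(t_3^{q_i}\big).
\]
Choose $n\in\N$ such that $\lambda=n\lambda_b\in Y(T)$ and such that $d=nz^Nu$ and $d'=nz^Nw$ are integers. Then $\langle\beta_i,\lambda\rangle$ equals $q_id$ for $i\in I_u$ and $q_id'$ for $i\in I_w$. Hence
\[
\lambda(c)\,y(t_1,t_2,t_3)\,\lambda(c)^{-1}=y(c^dt_1,c^dt_2,c^{d'}t_3),
\]
and $S_b$ normalises $U$.

We check the hypotheses of Proposition \ref{prop:tool}, of which (i) is clear. As the $\xi_i$ are distinct, no node of $I_u$ is linked to another node. Every component of the diagram meets $I_u$, so (ii) holds. Two nodes $i,j\in I_w$ have a common neighbour only in the following cases: $\{2,4\}$ in $C_4$ or $F_4$; $\{1,4\}$ and $\{4,6\}$ in $E_6$ or $E_7$; and $\{3,5\}$ and $\{5,7\}$ in $E_8$. In each case $\{b_i,b_j\}=\{w,zw\}$, so (iii) holds because $q>3$. Therefore $S_bU$ is a solvable epimorphic subgroup of $G$ of dimension at most four.

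\subsection{$G=\SL_2^3\times\SL_3^2$}

Suppose, for a contradiction, that $G$ has an epimorphic subgroup $H$ with $\dim H\leq3$. By Lemma \ref{lem:basic} we may assume that $H$ is connected, and its projection to any product of factors is epimorphic. Theorem \ref{mainthm2} then shows that $\dim H=3$, and that the projection of $H$ to any product of factors of rank at least two has finite kernel.

The group $H$ is not reductive, so it is not of type $A_1$ and is therefore solvable. Write $H=SU$, with $S$ a maximal torus and $U$ the unipotent radical. By Lemma \ref{lem:obs}, $S\neq1$. If $\dim S\geq2$, then $\dim U\leq1$ and $H$ centralises a nontrivial torus, whose centraliser in $G$ is a proper reductive subgroup. So $\dim S=1$ and $\dim U=2$. After conjugation, $S$ is diagonal and $U$ is upper unitriangular in each factor. Fix an isomorphism $\lambda:k^*\to S$. We say that a homomorphism of algebraic groups $g:U\to k$ is \emph{homogeneous of weight $n$} if $g(\lambda(c)x\lambda(c)^{-1})=c^ng(x)$ for all $c\in k^*$ and $x\in U$.

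\emph{The factors $\SL_2$.} Let $f_1,f_2,f_3:U\to k$ be the upper right entries in these factors. They are homogeneous. Their weights are nonzero, since otherwise $H$ would have a unipotent projection to $\SL_2$. For $i\neq j$ the map $(f_i,f_j):U\to k^2$ has finite kernel, and so is surjective. The commutator map and the $p$th power map of the connected group $U$ take values in this finite kernel. Hence $U$ is abelian of exponent $p$.

Let $g\neq0$ be any homogeneous homomorphism. The image of $(f_1,f_2,g)$ is a proper closed subgroup of $k^3$, so it lies in the kernel of a nonzero homomorphism $k^3\to k$. This gives a relation
\[
P_1(f_1)+P_2(f_2)+P_3(g)=0,
\]
where the $P_i$ are additive polynomials, not all zero. By taking a weight component we may assume that all terms have the same weight. Since $(f_1,f_2)$ is surjective, $P_3\neq0$. Since $g$ is surjective, $P_1$ and $P_2$ are not both zero. The common weight is therefore nonzero, so each $P_i$ has at most one term.

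For $g=f_3$, both $P_1$ and $P_2$ are nonzero. So suitable $p$-power powers $F_1,F_2$ of $f_1,f_2$ have the same weight $d$. Replacing $\lambda$ by its inverse if necessary, we may assume that $d>0$. Returning to an arbitrary homogeneous $g\neq0$, and using that $k$ is perfect, the relation now shows that, as functions on $U$,
\begin{equation}\label{eq:homs}
g=c_1F_1^{p^e}+c_2F_2^{p^e}\quad\text{for some }c_1,c_2\in k,\ e\in\Z,\quad\text{and $g$ has weight }p^ed .
\end{equation}

\emph{The factors $\SL_3$.} Fix one of these factors and let $g_{12},g_{13},g_{23}$ be the corresponding matrix entries on $U$. The functions $g_{12}$ and $g_{23}$ are homogeneous homomorphisms. Suppose that both are nonzero. As $U$ is abelian, $g_{12}(x)g_{23}(x')=g_{12}(x')g_{23}(x)$ for all $x,x'\in U$. So $g_{12}$ and $g_{23}$ are proportional, and have the same weight $n$. If $p=2$, then the $(1,3)$ entry of $x^2$ is $g_{12}(x)g_{23}(x)$, which contradicts the fact that $U$ has exponent two. If $p>2$, then $g_{13}-\frac12g_{12}g_{23}$ is a homogeneous homomorphism of weight $2n$. It is nonzero because the projection of $U$ is two-dimensional. By \eqref{eq:homs}, the ratio $2n/n$ is then a power of $p$, which is again a contradiction.

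Applying a graph automorphism of this factor if necessary, we may thus assume that $g_{23}=0$. Then $g_{12}$ and $g_{13}$ are homogeneous homomorphisms, and $(g_{12},g_{13}):U\to k^2$ is surjective. Let $n,n'$ be their weights. By \eqref{eq:homs}, these are positive and $n'/n$ is an integral power of $p$. The projection of $\lambda(c)$ is $\diag(c^{r_1},c^{r_2},c^{r_3})$, where
\[
3r_1=n+n'>0,\qquad 3r_2=n'-2n,\qquad 3r_3=n-2n' .
\]
Let $e_1,e_2,e_3$ be the standard basis of $k^3$. The group $U$ fixes $e_1$ and the dual basis vectors $e_2^*$ and $e_3^*$. If $r_j\geq0$ for some $j\in\{2,3\}$, then $e_1^{\otimes r_j}\otimes(e_j^*)^{\otimes r_1}$ is fixed by $H$ but not by $G$, contrary to Theorem \ref{thm:BB}. Hence $\frac12<n'/n<2$, and so $n=n'=p^ed$ for some $e\in\Z$.

By \eqref{eq:homs}, the row vector $(g_{12},g_{13})$ equals $(F_1^{p^e},F_2^{p^e})D$ for some $D\in\GL_2(k)$. Choose $\zeta\in k^*$ with $\zeta^3\det D=1$. The block diagonal matrix $\diag(\zeta,\zeta D)\in\SL_3$ centralises the projection of $S$, and after conjugating by it we may assume that $D=1$. The projection of $H$ to this factor is now given by
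\[
\lambda(c)\mapsto\diag(c^{2r},c^{-r},c^{-r}),\qquad
x\mapsto\begin{pmatrix}1&F_1(x)^{p^e}&F_2(x)^{p^e}\\0&1&0\\0&0&1\end{pmatrix}\quad(x\in U),
\]
where $3r=p^ed$.

Carry out this normalisation in both factors $\SL_3$, obtaining exponents $e\leq e'$. The second projection of $H$ is then the first followed by the endomorphism of $\SL_3$ which raises all entries to the power $p^{e'-e}$. So the projection of $H$ to $\SL_3^2$ lies in the graph of this endomorphism, which is a proper reductive subgroup. This contradicts Lemma \ref{lem:basic} and completes the proof of Theorem~\ref{mainthm3}. \qed

\end{document}
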